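\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\begin{document}

\title{Stability of Counterpropagating Quantum Hall Edge Modes\\
Beyond Luttinger Liquid Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The criterion for topological stability of Abelian quantum Hall edges is
extended from Luttinger liquids to all unitary rational conformal edges,
including non-Abelian ones. If backscattering leaves $u$ counterpropagating
pairs of neutral modes, every such edge of the same bulk has
counterpropagating central charge greater than $u-1$, and at least $25/26$
when $u=1$. This decides which Abelian states can have a maximally chiral
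edge: the states at $\nu=5/3$ and $12/31$ cannot, nor can their upstream
boson be reduced to a Majorana fermion.
\end{abstract}

\maketitle

The bulk of a quantum Hall fluid fixes the net currents of charge and heat
along its edge, but not the number of modes that carry them, since modes can
be created or removed in counterpropagating pairs. Haldane~\cite{haldane}
found the condition under which backscattering cannot remove any such pair
from a chiral Luttinger liquid, and called it {\it topological stability}
(T-stability). This condition concerns a set of free bosons and their
tunneling operators. An edge might instead reconstruct into an interacting
conformal theory that is not a Luttinger liquid at all. One can imagine an
upstream boson being traded for a Majorana fermion, or disappearing
altogether, while non-Abelian downstream modes take over its anomaly. In this
Letter I show that neither can happen at a T-stable edge: no rational
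reconstruction can remove a whole further pair of modes.

The reduction of T-unstable edges to smaller Luttinger liquids has been studied
in detail~\cite{kcw,ypm}, as have the different Luttinger liquids that can bound
one bulk~\cite{cano}. Beyond Luttinger liquids, the established criteria concern
{\it complete} gapping. Levin~\cite{levin} showed that an Abelian state with no
thermal Hall conductance has a gapped edge if and only if its anyons have a
Lagrangian subgroup (see also \cite{ks,bjq}), and the obstruction can be
expressed through higher central charges and Hall
conductivities~\cite{kaidi,kobayashi}. These criteria do not say how much of an
ungappable edge must survive. In particular, when the thermal Hall conductance
is nonzero, they say nothing about the modes that run against it. That is the
question addressed here; it also bears on the minimal total central charge that
has been proposed as a measure of bulk entanglement~\cite{siva}. The method is
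to glue the edge to known theories until a holomorphic theory results, as in
classifications of chiral algebras~\cite{mukhi,whl}. The new ingredients are a
gluing that cancels an upstream minimal model, and a lemma on root systems that
recovers a $K$-matrix from the glued theory.

An Abelian state is specified by a nonsingular symmetric integer matrix
${\bf K}$ and a charge vector ${\bf q}$. The local edge operator labeled by an
integer vector ${\bf m}$ has conformal spin
$\frac12({\bf m},{\bf Km})$ and charge $({\bf q},{\bf m})$. I take
$\nu=({\bf q},{\bf K}^{-1}{\bf q})>0$, which defines the downstream direction,
and write ${\bf K}_0$ for the restriction of ${\bf K}$ to the neutral vectors.
T-stability means that ${\bf K}_0$ does not represent zero.

Only {\it rational} equivalence of quadratic forms, written $\cong$, will
matter. Let $\form{a_1,\ldots,a_r}$ be a diagonal form and $I_n$ the sum of $n$
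squares; a root system also stands for the form on its rational span. Then
${\bf K}\cong{\bf K}_0\oplus\form{\nu}$, and
\begin{equation}
\form{2,2}\cong I_2,\qquad A_{n-1}\oplus\form{n}\cong I_n,\qquad
D_n\cong I_n,\qquad E_6\oplus A_2\cong E_8\cong I_8 .
\label{ident}
\end{equation}
Every positive even unimodular lattice of rank $N$ is rationally $I_N$. To treat
both settings of interest together, put $F={\bf K}_0$ if the edge conserves
charge, and $F={\bf K}$ if it does not.

By Witt's theorem~\cite{serre}, $F$ is a sum of hyperbolic planes
$\form{1,-1}$ and a unique form that does not represent zero, which I call its
{\it core}. Forms with the same core are written $F\sim F'$; their classes make
up a group under $\oplus$. If the core has $n_+$ positive and $n_-$ negative
squares, define
\begin{equation}
u=\min(n_+,n_-),\qquad \sigma=n_+-n_- .
\end{equation}
Backscattering along a primitive null vector removes one hyperbolic
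plane~\cite{haldane,kcw,ypm}, so $u$ is the number of counterpropagating pairs
left when this has been done as often as possible. An indefinite form in five
or more variables represents zero~\cite{serre}. Hence $u>0$ only if
$(n_+,n_-)$ is $(1,1)$, $(2,1)$, $(3,1)$, $(2,2)$, or a mirror image of one of
these. In particular, {\it a form of signature at least $3$ has a
positive-definite core}.

Now consider a general edge. By a {\it chiral algebra} I mean a unitary,
strongly rational vertex operator algebra $\cA$ with unitary modules. Its
anomaly is the pair
\begin{equation}
w(\cA)=\left([{\rm Rep}\,\cA],\,c_{\cA}\right),
\end{equation}
consisting of the Witt class~\cite{dmno} of its modular category and its central
charge~\cite{mr2}. (Two modular categories have the same Witt class when a
gapped domain wall can separate them~\cite{fsv}.) For a rational form $F$, let
$w(F)$ consist of the Witt class of the Abelian anyons of any even lattice in
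$F$, and the signature of $F$. This depends only on the core. If $F$ is positive
definite, $w(F)$ is the anomaly of the corresponding lattice algebra $\cV_F$.
An edge with downstream algebra $\cA$ and upstream algebra $\cB$ can bound the
state ${\bf K}$ only if~\cite{fsv,kz}
\begin{equation}
w(\cA)-w(\cB)=w({\bf K}).
\label{match}
\end{equation}
For electrons, $\cA$ and $\cB$ are formed from the operators of even fermion
parity, and ${\bf K}$ is replaced by its even sublattice, which has the same
rational form. If charge is conserved, the electric current is a sum of
Hermitian currents in $\cA$ and $\cB$, with integer charges and with levels $x$
and $y$ obeying $x-y=\nu$. These conditions define a {\it rational edge}, and
nothing else about the edge will be assumed. Any Luttinger liquid becomes a
rational edge when its density couplings are tuned, which does not change the
number of modes.

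The following known facts will be used.

(a) The anomaly $w$ is additive under tensor products and is unchanged by
conformal extension. If $[{\rm Rep}\,\cA]$ is trivial, $\cA$ has a
{\it holomorphic} conformal extension, that is, one with no irreducible module
but itself~\cite{dmno,hkl,mr2}.

(b) If $w(F)=0$, then $F\sim0$~\cite{dmno,mr2}. Indeed, the anyons then have a
Lagrangian subgroup, so $F$ contains an even unimodular lattice of signature
zero, which is a sum of hyperbolic planes.

(c) Any Cartan subalgebra of the currents of $\cA$ is spanned by an even lattice
whose lattice algebra lies in $\cA$~\cite{mason}. The commutant of this lattice
algebra is strongly rational~\cite{cklr,mr1}, and its modules are unitary
because they occur inside modules of $\cA$~\cite{km}. A current of level $x$
with integer charges is a rational vector of this lattice. It can therefore be
split off: $\cA$ is a conformal extension of $\cA'\otimes\cV_{\form{x}}$, with
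$\cA'$ a chiral algebra.

(d) A chiral algebra with $c<1$ is either trivial or a conformal extension of a
Virasoro minimal algebra $\cM_\kappa$~\cite{fqs}, where
\begin{equation}
c(\cM_\kappa)=1-\frac{6}{(\kappa+2)(\kappa+3)},\qquad \kappa=1,2,\ldots
\end{equation}
One with $c=1$ is a conformal subalgebra of a rank-one lattice
algebra~\cite{gr,xu}.

(e) The currents of a holomorphic algebra with $c=16$ form $E_8+E_8$ or
$D_{16}$, at level one~\cite{dm}. For $c=24$ they form one of the 71 Lie
algebras of Schellekens' list~\cite{schellekens,ems}.

The charge mode can be removed at once. Suppose that charge is conserved, and
split off the currents using (c). If $y=0$, consider the pair $(\cA',\cB)$. If
$y>0$, use $\form{x,-y}\cong\form{\nu,-\nu xy}$, and consider the pair
$(\cA',\cB'\otimes\cV_{\form{\nu xy}})$. In both cases the new pair has
central charges $(c_{\cA}-1,c_{\cB})$ and anomaly $w({\bf K}_0)$. From now on
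$(\cA,\cB)$ denotes this neutral pair when charge is conserved, so that always
\begin{equation}
w(\cA)-w(\cB)=w(F).
\label{matchF}
\end{equation}
The difference $c_{\cA}-c_{\cB}=\sigma$ is fixed by the bulk. The quantity of
interest is the {\it counterpropagating central charge}
$c_*=\min(c_{\cA},c_{\cB})$.

I can now state the result. {\it Every rational edge of an Abelian state obeys}
\begin{equation}
\begin{array}{ll}
c_*\ge 1      & \mbox{\it if $u=1$ and $\sigma=0$},\\
c_*\ge 25/26\quad & \mbox{\it if $u=1$ and $\sigma\ne0$},\\
c_*>1         & \mbox{\it if $u=2$}.
\end{array}
\label{main}
\end{equation}
{\it A Luttinger liquid attains $c_*=u$. Thus $u$ is exactly the minimum of
$\lceil c_*\rceil$ over all rational edges. In particular, a rational edge with
no upstream modes exists if and only if the core of $F$ is positive definite or
empty.}

The value $c_*=u$ is attained by pinning the fields in a maximal primitive
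sublattice of mutually null vectors of $F$, which leaves the core. For the lower
bounds, exchanging $\cA$ and $\cB$ if necessary, take $\sigma\ge0$, so that
$c_*=c_{\cB}$. Only $\sigma=0,1,2$ need be considered.

The case $\sigma=0$ follows quickly from (d). If $c_{\cA}=c_{\cB}<1$, both
algebras are trivial or extend the same $\cM_\kappa$. Then $w(F)=0$, and $u=0$
by (b). If $c_{\cA}=c_{\cB}=1$, then $w(F)=w(\form{a,-b})$ for some $a,b>0$.
By (b), $F\sim\form{a,-b}$, and $u\le1$. This proves the first and last lines of
(\ref{main}).

For $\sigma=1$ or $2$, it must be shown that $c_{\cB}<25/26$ forces $F$ to have
a positive-definite core. Here $\cA$ is unknown, and need not contain any
currents. The following gluing construction supplies them. Let $\cC$ be a chiral
algebra with $w(\cC)=w(G)$ for some rational form $G$, and let $N$ be $16$ or
$24$, with $N-c_{\cC}\ge3$. The core $\Gamma$ of $I_N\oplus(-G)$ has signature
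at least $3$, so it is positive definite, of dimension $N-c_{\cC}$. Since
$w(\cC\otimes\cV_\Gamma)=w(I_N)$ has trivial Witt class, (a) gives a holomorphic
extension of $\cC\otimes\cV_\Gamma$ with central charge $N$.

Let $\fr g$ be the Lie algebra of currents of this extension, with the bilinear
form given by their two-point function. It will be semisimple in every case
below. Let $T$ be the rational span of its coroots. The currents of
$\cV_\Gamma$ embed $\Gamma$ isometrically in $\fr g$, as commuting semisimple
elements with rational eigenvalues. After conjugation, therefore,
$\Gamma\subset T$. The centralizer of $\Gamma$ contains all currents of $\cC$,
and its roots are orthogonal to $\Gamma$. Call $\fr g$ {\it of lattice type} if
it is simply laced, of level one and of rank $N$. By (e), its roots then span an
even unimodular lattice over the rationals, so $T\cong I_N$ and
\begin{equation}
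\Gamma^\perp\sim G,
\label{perp}
\end{equation}
where $\Gamma^\perp$, the complement of $\Gamma$ in $T$, is positive definite.
For $N=16$, $\fr g$ is always of lattice type.

If $c_{\cB}=0$, take $\cC=\cA$, $G=F$ and $N=16$. Then (\ref{perp}) is the
required statement. (This step is essentially the argument by which algebras of
small central charge with only Abelian sectors are identified as lattice
algebras~\cite{whl}.)

Otherwise $\cB$ extends $\cM_\kappa$ with $1\le\kappa\le9$, since
$c(\cM_{10})=25/26$. The non-Abelian part of the anomaly of $\cA$ can be
cancelled by current algebras. The conformal embeddings~\cite{gko}
\begin{equation}
SU(2)_{\kappa+1}\otimes\cM_\kappa\subset SU(2)_\kappa\otimes SU(2)_1,
\qquad
SU(2)_\kappa\otimes Sp(2\kappa)_1\subset SO(4\kappa)_1 ,
\end{equation}
together with (\ref{matchF}), show that $w(\cC)=w(G)$ for
\begin{equation}
\cC=\cA\otimes Sp(2\kappa)_1\otimes SU(2)_{\kappa+1},
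\qquad
G=F\oplus I_{2\kappa}\oplus\form{2}.
\label{glue}
\end{equation}
Here $c_{\cC}=\sigma+2\kappa+1$. One may thus take $N=16$ for $\kappa\le5$, and
$N=24$ for $6\le\kappa\le9$. A positive-definite core for $G$ is no longer
enough: the summand $I_{2\kappa}\oplus\form2$ must be found {\it inside}
$\Gamma^\perp$. This is the content of the following lemma.

{\it Let $\fr l$ be a reductive complex Lie algebra whose roots all have norm
$2$. Suppose it contains commuting subalgebras $\fr s=\fr{sp}(2\kappa)$ at level
$1$ and $\fr a=\fr{sl}(2)$ at level $\kappa+1$. Then the rational span of its
roots contains a subspace $I_{2\kappa}\oplus\form2$.}

Here ``norm'' means squared length. The coroot $h$ of $\fr a$ has norm
$2(\kappa+1)$. The level of a subalgebra is the sum of the levels of its
projections on simple ideals, and an ideal whose roots all have norm $2/r$
contributes a multiple of $r$.

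To prove the lemma, let $\fr c$ be the centralizer of $\fr s$ in $\fr l$, and
let $\fr t$ be a Cartan subalgebra of $\fr c$ containing $h$. Let $\fr m$ be the
semisimple part of the centralizer of $\fr t$ in $\fr l$. Its roots are the
roots of $\fr l$ orthogonal to $\fr t$. It contains $\fr s$, and no nonzero
element of $\fr m$ commutes with $\fr s$. Because $\fr s$ has level $1$, it lies
in a single simple ideal, so $\fr m$ is simple.

There are only two possibilities for $\fr m$. If $\fr m=A_n$, level $1$ means
that the defining representation restricts to the fundamental of $\fr s$ plus
singlets. There can be no singlets, so $\fr m=A_{2\kappa-1}$. If $\fr m=D_n$
with $n\ge4$, the vector representation restricts to two fundamentals plus
singlets, or, for $\kappa=2$, to the five-dimensional representation plus
singlets. The centralizer then contains $\fr{sp}(2)$ or $\fr{so}(2n-5)$, which is
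excluded. In $E_6$, $E_7$ and $E_8$, Dynkin's classification~\cite{dynkin} gives
just one symplectic subalgebra of index $1$ with zero centralizer, namely
$\fr{sp}(8)\subset E_6$. So either $\fr m=A_{2\kappa-1}$, or $\kappa=4$ and
$\fr m=E_6$.

Next consider a root $\beta$ of $\fr c$. The $\beta$-weight space of $\fr t$ in
$\fr l$ is an $\fr m$-module that contains an $\fr s$-invariant vector. Its
weights are the vectors $\gamma$ in the span of the roots of $\fr m$ for which
$\gamma+\beta$ is a root of $\fr l$. They have inner products $0,\pm1$ with the
roots of $\fr m$, so the irreducible constituents are trivial or minuscule. Also
$\beta$ is a rational vector orthogonal to the roots of $\fr m$, and
$|\beta|^2=2-|\gamma|^2>0$.

Suppose first that $\fr m=A_{2\kappa-1}$. The constituents are exterior powers
of the defining representation, and only the even powers contain an
$\fr s$-invariant. The weights of the $2i$-th power, $0\le i<\kappa$, have norm
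$2i(\kappa-i)/\kappa$. This is less than $2$ only for $i=0$, $1$ or $\kappa-1$.
Hence
\begin{equation}
|\beta|^2=2\quad\mbox{or}\quad|\beta|^2=2/\kappa .
\end{equation}
Since $A_{2\kappa-1}\oplus\form{2\kappa}\cong I_{2\kappa}$, it suffices to find
$\form{2,2\kappa}$ in the span of the roots of $\fr c$.

If $\fr a$ has a nonzero projection on a simple ideal of $\fr c$ whose roots all
have norm $2$, its raising operator involves a root $\alpha$ of that ideal, and
$(\alpha,h)=2$. Then
\begin{equation}
|\alpha|^2=2,\qquad(\alpha,h-\alpha)=0,\qquad|h-\alpha|^2=2\kappa ,
\end{equation}
as required. This always applies when $\kappa=1$. If there is no such ideal,
note that $\kappa$ does not divide $\kappa+1$. So $\fr a$ must project on a simple
ideal with roots of both norms, which is possible only for $\kappa=2$ or $3$.
For $\kappa=3$ this ideal is $G_2$, whose roots span $\form{2,6}$. For
$\kappa=2$ one needs $\form{2,4}\cong\form{2,1}$, and a long root orthogonal to
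a short root provides it. Such a pair exists within the ideal unless it is
$B_2$. But the $\fr{sl}(2)$ subalgebras of $B_2$ have levels $1$, $2$ and $10$,
whereas $\fr a$ has level $3$. So $\fr a$ also projects on a second ideal. By
assumption this has a short root, which is orthogonal to the long roots of the
first.

Suppose instead that $\fr m=E_6$ and $\kappa=4$. The minuscule representations,
of dimension $27$, stay irreducible under $\fr{sp}(8)$. All roots of $\fr c$
therefore have norm $2$. By the Bala--Carter theorem~\cite{cm}, $\fr a$ is
distinguished in a Levi subalgebra of $\fr c$. In a simple simply-laced algebra,
a distinguished $\fr{sl}(2)$ has level at least $10$, except in $A_1$ (level
$1$) and $A_2$ (level $4$). Level $5$ thus requires $\fr c$ to contain the root
system $A_2+A_1$ or $5A_1$. The span of either contains $A_2\oplus\form2$,
because $4A_1\cong I_4\supset A_2$. Since $E_6\oplus A_2\cong I_8$, the lemma is
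proved.

Now let $\fr g$ be of lattice type, and apply the lemma to the centralizer of
$\Gamma$. It gives $\Gamma^\perp\cong I_{2\kappa}\oplus\form2\oplus F'$ with
$F'$ positive definite. By (\ref{perp}) and (\ref{glue}), $F\sim F'$, so $u=0$.

It remains to treat $N=24$, $6\le\kappa\le9$, with $\fr g$ not of lattice type.
The subalgebra $\fr s$ lies in one simple factor of level one, with index one.
That factor must be $A_n$ with $n\ge11$, $B_n$ or $D_n$ with $n\ge12$, or $C_n$
with $n\ge\kappa$. Apart from those of lattice type, only three entries of
Schellekens' list have such a factor:
\begin{equation}
C_6+C_6+B_4,\qquad C_8+F_4+F_4,\qquad C_{10}+B_6 ,
\end{equation}
all at level one. Their long roots have norm $2$ and their short roots norm $1$.
In each case $T\cong I_{16}$, and $\fr s$ is the standard subalgebra
$C_\kappa\subset C_n$, whose coroots span $\kappa$ copies of $\form2$. Its
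centralizer $\fr c$ is the sum of $C_{n-\kappa}$ and the other factors.
Conjugating $\Gamma$ within $\fr c$, we may write
$T\cong\kappa\form2\oplus\Gamma\oplus P$. Here $P$ is positive definite and
contains the roots of $\fr l$, the centralizer of $\Gamma$ in $\fr c$. The
relation $G\oplus\Gamma\sim I_{24}$, with (\ref{ident}) and (\ref{glue}), now
gives
\begin{equation}
F\sim P\oplus(7-\kappa)\form2 ,
\label{exc}
\end{equation}
where a negative coefficient means subtraction. For $\kappa=6$ or $7$, the right
side is positive definite. For $\kappa=8$, $\fr l$ contains an $\fr{sl}(2)$ of
odd level $9$, so it has a long root, and $P\supset\form2$. For $\kappa=9$,
$\fr l$ is a Levi subalgebra of $C_1+B_6$ with an $\fr{sl}(2)$ of level $10$. If
it had no two orthogonal long roots, its root system would be contained in one
of type $A_2+B_1$, where the largest level is $4+2=6$. Hence
$P\supset\form{2,2}$. In every case (\ref{exc}) gives a positive-definite core,
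and the proof of (\ref{main}) is complete.

The bound for $u=2$ improves if either $\cA$ or $\cB$ contains a current, as it
does whenever one free boson survives. Split off such a current, say from $\cB$.
The remaining pair has anomaly $w(F\oplus\form a)$ with $a>0$. This form has
signature $1$, and its core has dimension at least $3$, so the second line of
(\ref{main}) applies to it. Thus $c_*\ge1+25/26$.

The test is a finite calculation. By the Hasse--Minkowski theorem~\cite{serre},
\begin{equation}
|\sigma|+2u=\max\Big(|\sigma|,\ \max_{p\,\mid\,2\det F}\delta_p\Big),
\end{equation}
where $\delta_p\le4$ is the dimension of the core of $F$ over the $p$-adic
numbers, and is fixed by the dimension, determinant and Hasse invariant of $F$.
By (b), the answer depends only on the anyons of the bulk and its Hall
conductances. Unlike T-stability itself, the value of $u$ is therefore a
property of the phase, and not of the matrix chosen to describe it. The result
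also covers the boundary between two Abelian states, with
${\bf K}={\bf K}^{(1)}\oplus(-{\bf K}^{(2)})$; if their Hall conductances are
equal, the lower bounds hold with $F={\bf K}$.

It is natural to conjecture that $c_*\ge u$ always. I have not proved this. The
range $25/26\le c_*<1$ remains open for cores of type $(2,1)$ and $(3,1)$,
because for $\kappa\ge10$ the gluing (\ref{glue}) in general needs $N\ge32$,
where there is no classification. The range $1<c_*<2$ remains open for type
$(2,2)$. Edges that cannot be deformed to rational ones are outside the scope of
the argument.

Each of the four types occurs in simple states. At $\nu=5/3$,
${\bf K}=\form{1,1,-3}$ does not represent zero, since $3$ is not a sum of two
rational squares. Every rational edge therefore has upstream central charge at
least $1$ if charge is conserved, and at least $25/26$ even next to a
superconductor. At $\nu=20/7$, ${\bf K}=\form{1,1,1,-7}$ is a core of type
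$(3,1)$, and the second bound holds again. Two layers at $\nu=2/3$ give
$\form{1,1,-3,-3}$, a core of type $(2,2)$, so their common edge has $c_*>1$
with no symmetry at all. By contrast, at $\nu=8/3$, with
${\bf K}=\form{1,1,1,-3}$ and ${\bf q}=(1,1,1,1)$, the vector $(1,1,-1,-1)$ is
neutral and null, and $u=0$.

Finally, consider the hierarchy states descended from $\nu=1/3$, for which
${\bf K}_0$ is tridiagonal with unit off-diagonal elements. Haldane singled out
the diagonals $(2,-2)$ and $(2,-2,2)$, at $\nu=5/13$ and $12/31$, as T-stable
although indefinite~\cite{haldane}. For the first, (\ref{main}) gives exactly
$c_*\ge1$. For the second, ${\bf K}_0\cong\form{2,-10,15}$ has no $3$-adic zero,
and $c_*\ge25/26$. Its upstream mode can be neither removed nor replaced by a
Majorana fermion, whatever happens to the downstream modes. T-unstable states
fall on both sides of the criterion. The diagonal $(2,2,-2)$, at $\nu=8/19$,
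gives $\form{2,6,-6}$, so this state admits a maximally chiral edge. The
diagonal $(2,-2,2,-2)$, at $\nu=29/75$, gives a form that represents zero but
has the nonsquare determinant $29$. One of its two counterpropagating pairs can
be gapped, and no rational edge can reduce the other.

\begin{thebibliography}{99}
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 74}, 2090 (1995),
cond-mat/9501007.
\bibitem{kcw} H.-C. Kao, C.-H. Chang, and X.-G. Wen, Phys. Rev. Lett. {\bf 83},
5563 (1999).
\bibitem{ypm} M. Yutushui, J. Park, and A. D. Mirlin, Phys. Rev. B {\bf 110},
035402 (2024).
\bibitem{cano} J. Cano, M. Cheng, M. Mulligan, C. Nayak, E. Plamadeala, and
J. Yard, Phys. Rev. B {\bf 89}, 115116 (2014).
\bibitem{levin} M. Levin, Phys. Rev. X {\bf 3}, 021009 (2013).
\bibitem{ks} A. Kapustin and N. Saulina, Nucl. Phys. B {\bf 845}, 393 (2011).
\bibitem{bjq} M. Barkeshli, C.-M. Jian, and X.-L. Qi, Phys. Rev. B {\bf 88},
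235103 (2013).
\bibitem{kaidi} J. Kaidi, Z. Komargodski, K. Ohmori, S. Seifnashri, and
S.-H. Shao, SciPost Phys. {\bf 13}, 067 (2022).
\bibitem{kobayashi} R. Kobayashi, T. Wang, T. Soejima, R. S. K. Mong, and
S. Ryu, arXiv:2404.10814.
\bibitem{siva} K. Siva, Y. Zou, T. Soejima, R. S. K. Mong, and M. P. Zaletel,
arXiv:2110.11965.
\bibitem{mukhi} S. Mukhi and B. C. Rayhaun, arXiv:2208.05486; B. C. Rayhaun,
arXiv:2303.16921.
\bibitem{whl} Y.-P. Wang, Y.-t. Huang, and S. Lee, arXiv:2612.49655.
\bibitem{serre} J.-P. Serre, {\it A Course in Arithmetic} (Springer, New York,
1973), Chaps. IV and V.
\bibitem{dmno} A. Davydov, M. M\"uger, D. Nikshych, and V. Ostrik, J. Reine
Angew. Math. {\bf 677}, 135 (2013).
\bibitem{mr2} S. M\"oller and B. C. Rayhaun, arXiv:2410.18166.
\bibitem{fsv} J. Fuchs, C. Schweigert, and A. Valentino, Commun. Math. Phys.
{\bf 321}, 543 (2013).
\bibitem{kz} L. Kong and H. Zheng, arXiv:1905.04924; Nucl. Phys. B {\bf 966},
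115384 (2021).
\bibitem{hkl} Y.-Z. Huang, A. Kirillov, Jr., and J. Lepowsky, Commun. Math.
Phys. {\bf 337}, 1143 (2015).
\bibitem{mason} G. Mason, arXiv:1110.0544.
\bibitem{cklr} T. Creutzig, S. Kanade, A. R. Linshaw, and D. Ridout, Transform.
Groups {\bf 24}, 301 (2019).
\bibitem{mr1} S. M\"oller and B. C. Rayhaun, {\it Equivalence Relations on
Vertex Operator Algebras, I: Genera}, preprint (2024).
\bibitem{km} M. Krauel and M. Miyamoto, J. Algebra {\bf 444}, 124 (2015).
\bibitem{fqs} D. Friedan, Z. Qiu, and S. Shenker, Phys. Rev. Lett. {\bf 52},
1575 (1984).
\bibitem{gr} T. Gannon and B. C. Rayhaun, arXiv:2609.00122, Theorem 3.1.
\bibitem{xu} S. Xu, arXiv:2609.29489.
\bibitem{dm} C. Dong and G. Mason, Pacific J. Math. {\bf 213}, 253 (2004).
\bibitem{schellekens} A. N. Schellekens, Commun. Math. Phys. {\bf 153}, 159
(1993).
\bibitem{ems} J. van Ekeren, S. M\"oller, and N. R. Scheithauer, J. Reine Angew.
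Math. {\bf 759}, 61 (2020).
\bibitem{gko} P. Goddard, A. Kent, and D. Olive, Phys. Lett. B {\bf 152}, 88
(1985); Commun. Math. Phys. {\bf 103}, 105 (1986); A. N. Schellekens and
N. P. Warner, Phys. Rev. D {\bf 34}, 3092 (1986).
\bibitem{dynkin} E. B. Dynkin, Mat. Sbornik {\bf 30}, 349 (1952) [Amer. Math.
Soc. Transl., Ser. 2, {\bf 6}, 111 (1957)].
\bibitem{cm} D. H. Collingwood and W. M. McGovern, {\it Nilpotent Orbits in
Semisimple Lie Algebras} (Van Nostrand Reinhold, New York, 1993), Chap. 8; the
levels are tabulated in \cite{dynkin}.
\end{thebibliography}

\end{document}
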